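\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\df}{\mathsf{df}}
\newcommand{\ls}{\lambda_\star}
\newcommand{\bias}{\mathscr{B}_X}
\newcommand{\var}{\mathscr{V}_X}
\newcommand{\BIAS}{\mathsf{B}_n}
\newcommand{\VAR}{\mathsf{V}_n}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
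\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\pa}{{\mathsf a}}
\newcommand{\pb}{{\mathsf b}}
\newcommand{\ph}{{\mathsf h}}
\newcommand{\pv}{{\mathsf v}}

\title{Ridge regression for every spectrum:\\ sharp dimension free approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng and Montanari approximated the bias and variance of ridge regression, in arbitrary dimension, by those of an equivalent sequence model. Their guarantees and later ones involve effective ranks of the covariance, and they deteriorate when the regularization is small.

We show that the approximation is governed by one number, $N=n-\Tr(\Sigma^2(\Sigma+\ls)^{-2})$, where $\ls$ is the effective regularization. For every trace class covariance, every square integrable linear target and every $\lambda\ge0$, the relative error is $O(N^{-1/2})$ for the bias. For the variance it is at most of this order, and it is $O(N^{-1})$ when $N\le n/2$. There are no logarithmic factors. The deviations have Gaussian tails under the Hanson--Wright inequality, and four moments suffice for independent coordinates.

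For Gaussian covariates we prove a matching lower bound for the bias, at every covariance and every $\lambda$. In particular, the sequence model is accurate for all targets if and only if $N\to\infty$. Applications include interpolation with $|n-d|=o(n)$, power law spectra and nearly exponential spectra.
\end{abstract}

\section{Introduction}

Given i.i.d.\ pairs $(x_i,y_i)$, $i\le n$, ridge regression estimates a linear predictor by
\[
\hat\beta_\lambda=X^\sT(XX^\sT+n\lambda I)^{-1}y ,
\]
where $X$ has rows $x_i^\sT$. The covariates may lie in $\mathbb R^d$ or in a Hilbert space, and the limit $\lambda=0$ is minimum norm least squares. Three kinds of guarantees are available for the excess risk.
\begin{enumerate}
\item Bounds up to constant factors, in any dimension, in terms of effective ranks of the covariance $\Sigma$ \cite{BLLT,TB}.
\item Sharp constants in the proportional regime $n\asymp d$ \cite{HMRT,HX}. Recent results in this regime require only four moments when $\lambda$ is bounded away from zero \cite{SD}. Others give local laws, away from the origin, under concentration of quadratic forms \cite{FMPW,MM}.
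\item Sharp constants in any dimension. Cheng and Montanari \cite{CM} proved multiplicative approximations of the bias and variance by an equivalent sequence model. Misiakiewicz and Saeed \cite{MS} removed their smoothness condition on the target and treated kernel features. Their relative error is $n^{-1/2}$, times logarithms and factors that blow up when $n\lambda$ plus a tail trace of $\Sigma$ is small. The dimension free theory has been extended to random features \cite{DLM} and to spectral filters \cite{Ch}. A related estimate for random projections, under a stable rank condition, is in \cite{DLLM}.
\end{enumerate}
The papers \cite{CM,MS} are the closest to this one. They leave three questions open.

\smallskip\noindent\emph{First,} which properties of $(\Sigma,\lambda)$ make the approximation valid? The known conditions are only sufficient.

\smallskip\noindent\emph{Second,} how accurate is it? For ridgeless regression with a power law spectrum, \cite{CM} gives relative error $n^{-1/15}$ for the variance and no multiplicative bound for the bias.

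\smallskip\noindent\emph{Third,} how many moments of the covariates are needed?

\smallskip
We answer these questions in terms of the quantity $N$ that already appears in the denominator of the formulas. Theorem~\ref{thm:main} is an upper bound with no hypothesis on the spectrum, the target or the regularization. Theorem~\ref{thm:lower} shows that its bias estimate is sharp at every $(\Sigma,\lambda)$. Proposition~\ref{prop:sharp} shows that the variance rate is attained and that the moment condition cannot be relaxed.

Our proof starts from an idea of \cite{CM}: add the samples one at a time while removing a multiple of $\Sigma$ from the resolvent, and control the result by martingales. This is a discrete relative of the method of characteristics \cite{vSW}. We also use the barrier argument of \cite{BSS,SV}. Two ingredients are new. We follow the bias and variance themselves along the interpolation, at the moving scale $N+n-i$, instead of differentiating a resolvent estimate at the end. We also use an algebraic cancellation that makes all errors summable, however large $n/N$ is.

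Section~\ref{sec:setting} fixes the setting, Section~\ref{sec:results} states the results and Section~\ref{sec:appl} specializes them. Sections~\ref{sec:proof} to~\ref{sec:lower} contain the main proofs. Auxiliary facts are proved in the appendices.

\section{Setting and characterization}\label{sec:setting}

\paragraph{Ridge regression in Hilbert space}
Let $\Sigma$ be a positive trace class operator with eigenvalues $\sigma_1\ge\sigma_2\ge\dots>0$, eigenvectors $v_j$ and rank $d\le\infty$. Let $x_i=\Sigma^{1/2}z_i$ and $y_i=\langle z_i,\Sigma^{1/2}\beta\rangle+\varepsilon_i$, with independent centered noise of variance $\tau^2$. We only require $\|\Sigma^{1/2}\beta\|<\infty$. When $d=\infty$, the vector $z_i$ is understood through its linear forms. Let $Z$ have rows $z_i^\sT$ and put $W=\Sigma^{1/2}X^\sT(XX^\sT+n\lambda I)^\dagger$. Given the design, the excess risk is the sum of
\[
\bias=\|\Sigma^{1/2}\beta-WZ\Sigma^{1/2}\beta\|^2,\qquad \var=\tau^2\|W\|_F^2 .
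\]

\paragraph{Assumptions on the covariates}
For a finite rank operator $M$, write $\xi_M=z^\sT Mz-\Tr M$.

\begin{assumption}\label{ass}
The $z_i$ are i.i.d.\ copies of a vector $z$ with $\E\,\xi_M=0$ for all $M$. One of the following holds, where (a) and (b) are required for all symmetric finite rank $M$.
\begin{enumerate}
\item[(a)] \textbf{Hanson--Wright:} $\Prb(|\xi_M|\ge t)\le2\exp\big(-\min\{t^2/(K\|M\|_F)^2,\ t/(K\|M\|)\}\big)$ for all $t>0$.
\item[(b)] \textbf{Finite moments:} $\|\xi_M\|_{L^p}\le K\|M\|_F$, for some $p>2$.
\item[(c)] \textbf{Independent coordinates:} in some orthonormal basis, the coordinates of $z$ are independent and centered, with fourth moments at most $K$.
\end{enumerate}
\end{assumption}

Both distributional assumptions of \cite{CM}, independent sub-Gaussian coordinates and convex concentration, imply (a) \cite{RV,Ad}.

\paragraph{Effective variance and bias}
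For $\lambda>0$, let $\ls>0$ solve $n(1-\lambda/\ls)=\Tr(\Sigma(\Sigma+\ls I)^{-1})$. For $\lambda=0$ take the limit. Set
\[
T=\Sigma(\Sigma+\ls I)^{-1},\qquad t_j=\frac{\sigma_j}{\sigma_j+\ls},\qquad \df_k=\Tr T^k,\qquad N=n-\df_2 .
\]
The degrees of freedom notation follows \cite{Ba}. When $N>0$, the predictions of \cite{HMRT,CM} are
\[
\BIAS=\frac nN\,\|(I-T)\Sigma^{1/2}\beta\|^2,\qquad \VAR=\tau^2\,\frac{\df_2}{N}.
\]
The function $\lambda\mapsto N$ is continuous, nondecreasing and tends to $n$. For ordinary least squares $N=n-d$. Whenever $\ls>0$,
\begin{equation}\label{eq:N}
N=\frac{n\lambda}{\ls}+\sum_jt_j(1-t_j).
\end{equation}
Thus $N$ adds the contribution of the explicit penalty to a soft count of the eigenvalues comparable to $\ls$. We also write
\[
\alpha=t_1,\qquad \gamma=\frac{\df_2}{n},\qquad \varsigma=\frac1{\sqrt N}+\frac{\sqrt{\df_4}}{\df_2}.
\]
Since $\df_1\le n$, we have $\gamma\le\alpha\le1$. Moreover $\sqrt{\df_4}/\df_2\le\min(1,\df_2^{-1/2})$.

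\section{Statement of main results}\label{sec:results}

\paragraph{Big-Oh notation}
The constants $C,c>0$, and those implicit in $O(\cdot)$, depend only on $K$ and, in case (b), on $p$. They may change from line to line.

\subsection{Ridge and ridgeless regression}

In the three cases of Assumption~\ref{ass}, put
\[
\text{(a) }\ \Psi(r)=e^{-r^2},\qquad\text{(b) }\ \Psi(r)=r^{-p}+N^{1-p/2},\qquad\text{(c) }\ \Psi(r)=r^{-2}.
\]

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass} there are constants $C,c_*>0$ with the following property. For all $n$, $\Sigma$, $\beta$, all $\lambda\ge0$ and all $1\le r\le c_*\sqrt N$, with probability at least $1-C\Psi(r)$:
\begin{enumerate}
\item \textbf{Variance approximation.}
\[
|\var-\VAR|\le Cr\Big(\frac1N+\frac{\sqrt{\df_4}}{\df_2\sqrt N}\Big)\VAR .
\]
\item \textbf{Bias approximation.}
\[
|\bias-\BIAS|\le\frac{Cr\alpha}{\sqrt N}\,\BIAS .
\]
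\end{enumerate}
\end{theorem}

Both relative errors are $O(r/\sqrt N)$. That of the variance is $O(r/N)$ as soon as $\df_2\ge cN$.

\begin{remark}
The bias bound in \cite[Theorem 1]{CM} is, for fixed $k$, at least of order $\chi_n^3\,n^{-1+1/k}\rho^{-1/2}\kappa^{-8.5}\log^2n$. There $\chi_n\ge1$ is a ratio of effective rank to regularization, $\kappa=\min(\lambda/\ls,1-\lambda/\ls)$, and $\rho\le1/(\kappa n)$ depends on $\|\Sigma^{-1/2}\beta\|$. Since $N\ge\kappa n$, Theorem~\ref{thm:main} gives $\sqrt{\log n/(\kappa n)}$ with the same probability. It also covers $\kappa=0$.
\end{remark}

\begin{remark}
For the variance, \cite[Theorem 1]{CM} asserts a relative error $n^{-1+o(1)}$ whenever $\kappa\asymp1$ and $\chi_n$ is polylogarithmic. We obtain $O(1/n)$ if in addition $\df_4/\df_2^2=O(1/n)$, for instance if $\df_2\asymp n$. Some such restriction is needed. Appendix~\ref{app:examples} gives a Gaussian example with $\kappa\to1/2$ and $\chi_n=O(\log^2n)$ in which the relative fluctuations have order $n^{-1/2}$. The argument in Section 6, Part III, of the arXiv version of \cite{CM} bounds $\df_1$ by $\df_2$, whereas only the reverse inequality holds.
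\end{remark}

\subsection{Lower bounds}

\begin{theorem}\label{thm:lower}
Let $z$ be standard Gaussian. There are universal constants $C,c>0$ such that, for all $n\ge C$, all $\Sigma$, all $\lambda\ge0$ and every number $b_0>0$, the bias at $\beta=v_1$ satisfies
\[
\Prb\Big(|\bias-b_0|\ge\frac{c\,\alpha}{\sqrt{1+N}}\,b_0\Big)\ge c .
\]
\end{theorem}

So, for $N\ge1$, no deterministic formula has a better worst case rate over $\beta$ than $\BIAS$, at any $(\Sigma,\lambda)$. If $N$ stays bounded as $n\to\infty$, then $\alpha\ge\gamma\to1$. The two theorems therefore give an exact criterion.

\begin{corollary}
Consider Gaussian covariates and any sequence $(n,\Sigma,\lambda)$ with $n\to\infty$ and $\ls>0$. Then $\bias/\BIAS\to1$ in probability for every sequence of nonzero targets if and only if $N\to\infty$. In that case $\var/\VAR\to1$ in probability as well.
\end{corollary}

\begin{proposition}\label{prop:sharp}
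\begin{enumerate}
\item Let $z$ be standard Gaussian, $\lambda=0$ and $N=n-d\ge3$, so that $\df_2=\df_4=d$. Then $|\var-\VAR|\ge c\,(1/N+1/\sqrt{Nd})\VAR$ with probability at least $c$.
\item Let $p\ge2$, $d=2n$, $\Sigma=I$, $\lambda=0$ and $\beta=v_1$, so that $N=n/2$ and $\BIAS=1/2$. There is an isotropic $z$ with $\|\xi_M\|_{L^p}\le C_p\|M\|_F$ for all $M$, for which $\Prb(\bias=0)\ge c_pN^{1-p/2}$.
\end{enumerate}
\end{proposition}

The second part shows that the term $N^{1-p/2}$ in case (b) is necessary, and that the theorem fails at $p=2$ for dependent coordinates. The first part shows that the variance rate is optimal in the worst case. We do not determine the variance rate at each individual spectrum. Nor do we treat features that violate Assumption~\ref{ass}, some of which are covered by \cite{MS}.

\section{Applications}\label{sec:appl}

To apply Theorem~\ref{thm:main} one only needs a lower bound on $N$.

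\begin{proposition}\label{prop:N}
For every $\lambda\ge0$:
\begin{enumerate}
\item $N\ge n-d$;
\item if $n<d<\infty$, then $N\ge(\sigma_d/\sigma_1)\,n(d-n)/d$;
\item if $1\le k<n$ and $n+k\le d$, then $N\ge(k/2)\,\sigma_{n+k}/\sigma_{n-k}$.
\end{enumerate}
\end{proposition}

\subsection{Proportional regime}

Suppose $d\asymp n$, $\sigma_1\asymp\sigma_d$ and $\lambda=0$. Then $N\gtrsim|n-d|$ and $\df_2\ge\df_1^2/d\gtrsim n$. The relative errors are therefore
\[
O_{\Prb}(|n-d|^{-1})\ \text{ for the variance},\qquad O_{\Prb}(|n-d|^{-1/2})\ \text{ for the bias},
\]
as soon as $|n-d|\to\infty$, however slowly. For $d/n$ bounded away from one and $d>n$, the rates in \cite[Section 4]{CM} are $n^{-1/14}$ and $n^{-1/28}$.

\subsection{Polynomial and faster decay}

If $\sigma_{\lceil n/2\rceil}/\sigma_{2n}$ is bounded, then $N\asymp n$. The relative errors are then $O_{\Prb}(n^{-1/2})$ for every $\lambda\ge0$ and every target, with no condition on the tail of the spectrum. If $\sigma_j=j^{-a}$ with $a>1$ and $\lambda=O(n^{-a})$, which includes interpolation, then $\ls=O(n^{-a})$ and $\df_2\asymp n$. The variance error is then $O_{\Prb}(1/n)$.

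If $\sigma_j=\exp(-j^a)$ with $0<a<1$, the choice $k=\lfloor n^{1-a}\rfloor$ gives $N\gtrsim n^{1-a}$, so the approximation holds for all $\lambda\ge0$. If $\sigma_j=e^{-aj}$ and $\lambda=0$, then \eqref{eq:N} gives
\[
N\le\sum_j\min(\sigma_j/\ls,\ls/\sigma_j)\le2/(1-e^{-a}).
\]
By Theorem~\ref{thm:lower}, the bias for Gaussian covariates does not concentrate.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It suffices to treat $d<\infty$ and $\lambda>0$. Indeed, Assumption~\ref{ass} enters only through the finite rank estimates of Lemma~\ref{lem:quad}, which are inherited by projections of $z$. For $\lambda>0$, project on $v_1,\dots,v_k$ and let $k\to\infty$. Then $X$ converges in Frobenius norm and $Z\Sigma^{1/2}\beta$ converges in $L^2$. Hence $\bias$ and $\var$ converge in probability, and all the deterministic quantities converge. The same is true as $\lambda\downarrow0$. The asserted inequalities define closed sets, so they pass to both limits after $c_*$ is slightly decreased.

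We assume $\beta\ne0$ and $\tau=1$. Since $N\ge c_*^{-2}$, we may take $N$ larger than any fixed constant. Let $\cF_i=\sigma(z_1,\dots,z_i)$, and let $Z_i$ consist of the first $i$ rows of $Z$.

\paragraph{Part I: The interpolating sequence}
Put $\theta=\lambda/\ls$, $s_i=n-i$ and
\[
H_i=n\ls\Sigma^{-1}+\theta^{-1}Z_i^\sT Z_i,\qquad A_i=(H_i+s_iI)^{-1},\qquad B_i=(H_i+(s_i-1)I)^{-1}\quad(i<n).
\]
Then $A_0=T/n$ and $A_n=\theta\,\Sigma^{1/2}(X^\sT X+n\lambda I)^{-1}\Sigma^{1/2}$. Define
\[
e_i=\theta+\Tr A_i-1,\qquad\psi_i=\Tr A_i^2,\qquad N_i=N+\gamma s_i=n-\gamma i,\qquad\bar\psi_i=\gamma/N_i,\qquad\ell_i=N+s_i .
\]
The equation for $\ls$ says that $e_0=0$. Considering $\gamma\ge1/2$ and $\gamma<1/2$ separately gives $N_i\le\ell_i\le3N_i$. Also $N_{i+1}/N_i=1-\bar\psi_i$, and $\sum_{i<n}\ell_i^{-a}\le N^{1-a}/(a-1)$ for $a>1$.

For a matrix $U\succeq0$ and a number $m\ge0$, consider the process
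\[
\Gamma_i=A_i\big(U+m\theta^{-2}Z_i^\sT Z_i\big)A_i,\qquad y_i=m+\Tr\Gamma_i,\qquad\bar y_i=y_0\,\frac n{N_i}.
\]
From now on $y_i$ has this meaning. Write $Y_i=y_i/\bar y_i$ and $F_i=\|\Gamma_i\|_F^2/\bar y_i^2$. We use four such processes, each with a deterministic level $\delta$. Below, $u=n\ls\Sigma^{-1/2}\beta$.
\begin{center}
\begin{tabular}{ccclc}
\toprule
label & $U$ & $m$ & properties & $\delta$\\
\midrule
$\ph$ & $n\ls\Sigma^{-1}$ & $\theta$ & $\Gamma_i=A_iH_iA_i$,\quad $\bar y_i=N/N_i$ & $N^{-1/2}$\\
$\pa$ & $I$ & $0$ & $\Gamma_i=A_i^2$,\quad $y_i=\psi_i$,\quad $\bar y_i=\bar\psi_i$ & $C_1\varsigma$\\
$\pv$ & $0$ & $1$ & $y_n=1+\var$,\quad $\bar y_i=n/N_i$,\quad $\bar y_n=1+\VAR$ & $C_2\gamma\varsigma$\\
$\pb$ & $uu^\sT$ & $0$ & $y_n=\bias$,\quad $\bar y_n=\BIAS$ & $\alpha$\\
\bottomrule
\end{tabular}
\end{center}
The last two rows follow from $W=A_nZ^\sT/\theta$, $A_nu=(I-WZ)\Sigma^{1/2}\beta$ and $A_0u=(I-T)\Sigma^{1/2}\beta$. The constants $C_2\ge C_1\ge1$ are chosen in Part III, and $c_*$ is chosen last. Until then, generic constants do not depend on $C_1$, $C_2$ or $c_*$.

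Since $A_i=A_iH_iA_i+s_iA_i^2$, we have $1+e_i=y_i^\ph+s_i\psi_i$. Also $1=\bar y_i^\ph+s_i\bar\psi_i$. Hence
\begin{equation}\label{eq:psi}
s_i(\psi_i-\bar\psi_i)=e_i-(y_i^\ph-\bar y_i^\ph).
\end{equation}

\paragraph{Part II: One step of the interpolation}
Let $\cE_i\in\cF_i$ be the event that
\begin{equation}\label{eq:E}
|e_i|\le\sqrt N/\ell_i,\qquad Y_i\le2\ \text{ for }\ph,\pa,\pv,\pb,\qquad F_i\le\delta^2\ \text{ for }\pa,\pv,\qquad\Tr\Gamma_i^\pv\le2\gamma\bar y_i^\pv .
\end{equation}
The event $\cE_0$ always holds. Let $\cS_i=\{\|B_i\|\le C_0\alpha/\ell_i\}$, where $C_0$ is given by the next lemma. Its proof, and that of Lemma~\ref{lem:mart}, are in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:gap}
There is a constant $C_0$ such that, outside an event of probability $e^{-cN}$, $\cE_0\cap\dots\cap\cE_i$ implies $\cS_i$ for every $i<n$.
\end{lemma}

Let $\|\cdot\|_*$ be the sub-exponential (Orlicz) norm in case (a), the $L^p$ norm in case (b) and the $L^2$ norm in case (c). At step $i$ it is computed conditionally on $\cF_i$. We write $\cM_i(\sigma)$ for any $\cF_{i+1}$-measurable variable $\zeta$ with
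\[
\|\zeta\|_*\le C\sigma,\qquad|\E[\zeta\mid\cF_i]|\le C\sigma\ell_i^{-1/2}.
\]
In particular, an $\cF_i$-measurable error $O(\sigma\ell_i^{-1/2})$ is of the form $\cM_i(\sigma)$.

\begin{lemma}\label{lem:mart}
Let $\zeta_i=\cM_i(\sigma/\ell_i)$ for all $i<n$, with $\sigma$ deterministic, and let $1\le r\le c\sqrt N$. With probability $1-C\Psi(r)$, all the partial sums $\sum_{j<i}\zeta_j$ are at most $Cr\sigma/\sqrt N$ in absolute value.
\end{lemma}

Put $\mathsf p(\ell)=e^{-c\ell}$, $\ell^{-p/2}$, $\ell^{-2}$ in cases (a), (b), (c) respectively. The next lemma is the main estimate. It is proved in Section~\ref{sec:step}.

\begin{lemma}\label{lem:step}
Suppose $i<n$ and $\cE_i\cap\cS_i$ holds. There is an event $\cG_i\in\cF_{i+1}$, with $\Prb(\cG_i^c\mid\cF_i)\le C\mathsf p(\ell_i)$, on which
\begin{align}
N_{i+1}e_{i+1}&=\big(1+O(N\ell_i^{-2})\big)N_ie_i+\cM_i(\sqrt N/\ell_i),\label{eq:step-e}\\
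Y_{i+1}&=Y_i+O\big(|\psi_i-\bar\psi_i|+\delta\sqrt N|e_i|/\ell_i\big)+\cM_i(\delta/\ell_i),\label{eq:step-y}\\
F_{i+1}&\le F_i+O\big(\delta^2|\psi_i-\bar\psi_i|+\Tr(A_i^2\Gamma_i)/\bar y_i+\gamma^2\ell_i^{-2}\big)+\cM_i(\delta^2/\ell_i).\label{eq:step-F}
\end{align}
Here \eqref{eq:step-y} holds for all four processes, and \eqref{eq:step-F} for $\pa$ and $\pv$.
\end{lemma}

\paragraph{Part III: Closing the induction}
Outside $\cE_i\cap\cS_i$, set the seven $\cM_i$ terms of Lemma~\ref{lem:step} to zero and let $\cG_i$ be the whole space. We work on the event where all the $\cG_i$ hold, together with the conclusion of Lemma~\ref{lem:gap} and that of Lemma~\ref{lem:mart} for the seven sequences. For small $c_*$ we have $e^{-cN}+\sum_i\mathsf p(\ell_i)\le C\Psi(r)$. So this event has probability $1-C\Psi(r)$.

Suppose that $\cE_j$ holds for all $j<i$, so that $\cS_j$ does too. We prove $\cE_i$. Sum \eqref{eq:step-e} and apply the discrete Gronwall inequality, noting that $\sum_jN\ell_j^{-2}\le1$. This gives
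\begin{equation}\label{eq:e-final}
|e_j|\le Cr/\ell_j\qquad(j\le i).
\end{equation}
Put $D_j=\sum_{l<j}|\psi_l-\bar\psi_l|$. Summing \eqref{eq:step-y} and using \eqref{eq:e-final}, we get
\begin{equation}\label{eq:Y-mid}
|Y_j-1|\le C\big(D_j+r\delta/\sqrt N\big)\qquad(j\le i).
\end{equation}
We claim that, for $j<i$,
\[
|\psi_j-\bar\psi_j|\le CN\ell_j^{-2}\big(D_j+r\gamma\delta_\pa/\sqrt N\big).
\]
If $s_j\le2N$, this follows from \eqref{eq:Y-mid} for $\pa$, because $\bar\psi_j\le9\gamma N\ell_j^{-2}$. If $s_j>2N$, then \eqref{eq:psi}, \eqref{eq:e-final} and \eqref{eq:Y-mid} for $\ph$ give the bound $CN\ell_j^{-2}(D_j+r/N)$. In this case $\gamma=1-N/n>1/2$, so $1/N\le2\gamma\delta_\pa/\sqrt N$, and the claim follows. Gronwall's inequality now yields
\begin{equation}\label{eq:Y-final}
D_i\le Cr\gamma\delta_\pa/\sqrt N,\qquad|Y_i-1|\le Cr(\delta+\gamma\delta_\pa)/\sqrt N .
\end{equation}

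Next, summing \eqref{eq:step-F} gives
\[
F_i\le C\delta^2\big(D_i+r/\sqrt N\big)+L,\qquad L:=F_0+C\gamma^2/N+C\sum_{j<i}\Tr(A_j^2\Gamma_j)/\bar y_j .
\]
For $\pa$, we have $F_0=\df_4/\df_2^2$, and the summands are at most $2\|A_j\|^2\le C\ell_j^{-2}$. Thus $L\le C\varsigma^2$. We fix $C_1$ so that $L\le\delta_\pa^2/2$.

For $\pv$, we have $F_0=0$, and the summands are at most $\delta_\pv\|A_j^2\|_F$. If $\gamma\le1/2$, then $\sum_j\|A_j^2\|_F\le\delta_\pa\sum_j\bar\psi_j\le2\gamma\delta_\pa$. If $\gamma>1/2$, then
\[
\sum_j\|A_j^2\|_F\le\sum_j\|A_j\|\sqrt{\psi_j}\le C/\sqrt N\le C\gamma\varsigma .
\]
Thus $L\le CC_1C_2\gamma^2\varsigma^2$. We fix $C_2$ so that $L\le\delta_\pv^2/2$.

Finally we choose $c_*$ small. Recall that $r/\sqrt N\le c_*$ and $\varsigma\le2$. Then \eqref{eq:e-final} and \eqref{eq:Y-final} give $|e_i|\le\sqrt N/\ell_i$, $Y_i\le2$, $F_i\le\delta^2$ and $|Y_i^\pv-1|\le\gamma$. The last bound implies
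\[
\Tr\Gamma_i^\pv/\bar y_i^\pv=Y_i^\pv-N_i/n\le\gamma+\gamma i/n\le2\gamma .
\]
So $\cE_i$ holds, and the induction is complete.

\paragraph{Part IV: Variance and bias}
Take $i=n$ in \eqref{eq:Y-final}, and absorb $C_1,C_2$ into $C$. For $\pv$ we obtain
\[
|\var-\VAR|\le C\,\frac nN\,\frac{r\gamma\varsigma}{\sqrt N}=\frac{Cr\varsigma}{\sqrt N}\,\VAR .
\]
For $\pb$, since $\gamma\le\alpha$, we obtain $|\bias/\BIAS-1|\le Cr\alpha/\sqrt N$. \qed

\section{Proof of Lemma~\ref{lem:step}}\label{sec:step}

We drop the index $i$, write $z=z_{i+1}$, and mark quantities at time $i+1$ with a prime. Expectations are conditional on $\cF_i$, and the $O(\cdot)$ terms in this section are $\cF_i$-measurable. Put
\[
q=\theta+z^\sT Bz,\qquad b=\theta+\Tr B,\qquad\hat q=\max(q,1/2),\qquad k=Bz/\hat q,\qquad\nu=\|k\|^2 .
\]
The matrices $A,B,H$ commute, and $B=A+AB$. On $\cE\cap\cS$ we therefore have $A\preceq B\preceq2A$ and
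\begin{equation}\label{eq:basic}
\begin{gathered}
\psi\le C\gamma/\ell,\qquad\Tr B^2=\psi+O(\gamma\ell^{-2}),\qquad\|B^2\|_F\le4\|A^2\|_F\le C\alpha\ell^{-3/2},\\
b=1+e+O(1/\ell),\qquad|e|\le\sqrt N/\ell\le\ell^{-1/2},\qquad\nu\le\|B\|q/\hat q^2\le C\alpha/\ell .
\end{gathered}
\end{equation}
In particular $|b-1|\le1/4$. Lemma~\ref{lem:quad} gives $\Prb(q<1/2)\le C\mathsf p(\ell)$. We include $\{q\ge1/2\}$ in $\cG$. On that event, the Sherman--Morrison formula gives
\begin{equation}\label{eq:SM}
A'=B-Bzz^\sT B/q=(I-kz^\sT)(I+B)A,\qquad A'z/\theta=k .
\end{equation}

\paragraph{Part I: Rules for quadratic forms}
Let $M$ be $\cF_i$-measurable and $j\in\{1,2\}$. Put $\eta=\hat q^{-j}-b^{-j}$. Then $|\eta|\le C\min(1,|\xi_B|)$, and $\eta$ differs from a multiple of $\xi_B$ by at most $C\xi_B^2$. Since $\|B\|_F^2\le C/\ell$, it follows that $\eta=\cM(\ell^{-1/2})$. As $\eta$ is bounded, Cauchy--Schwarz gives $\xi_M\eta=\cM(\|M\|_F)$. Therefore
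\begin{equation}\label{eq:R1}
\frac{\xi_M}{\hat q^j}=\cM(\|M\|_F),\qquad
\frac{z^\sT Mz}{\hat q^j}=\Tr M+O(|e\Tr M|)+\cM\big(\|M\|_F+|\Tr M|\ell^{-1/2}\big).
\end{equation}
Taking $M=B^2$ and $j=2$, we find
\begin{equation}\label{eq:R2}
\nu=\psi+O(\gamma|e|/\ell)+\cM\big(\|A^2\|_F+\gamma\ell^{-3/2}\big).
\end{equation}
So $\nu$ is at most $C\alpha/\ell$ and has standard deviation at most $C\alpha\ell^{-3/2}$. Since $\xi_M$ is centered, this implies
\begin{equation}\label{eq:R3}
\nu\,\xi_M=\cM(\alpha\|M\|_F/\ell).
\end{equation}

\paragraph{Part II: The trace of the resolvent}
Let $\omega=\Tr B^2/b$ and $M=B^2-\omega B$. Then $\Tr M=\theta\omega$, so $z^\sT B^2z=\omega q+\xi_M$. Take traces in $B^2=AB+AB^2$ and use $b-\Tr(AB)=1+e$. This gives $\omega(1+e)=\Tr(AB)+\Tr(AM)$. By \eqref{eq:SM} we obtain the exact recursion
\begin{equation}\label{eq:exact}
e'=e+\Tr(AB)-\frac{z^\sT B^2z}{q}=(1+\omega)e-\Tr(AM)-\frac{\xi_M}{q}.
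\end{equation}

The key point is the bound
\begin{equation}\label{eq:cancel}
\|M\|_F\le C\sqrt N\,\ell^{-2},
\end{equation}
which improves on the obvious bound $C\ell^{-3/2}$ when $\ell\gg N$. If $s\le2N$, the obvious bound suffices. If $s>2N$, let
\[
R=BHB=B-(s-1)B^2,\qquad\varrho=\theta+\Tr R=b-(s-1)\Tr B^2 .
\]
Then
\[
(s-1)M=(\varrho/b)B-R,\qquad0\preceq R\preceq B,\qquad\varrho\le4y^\ph\le CN/\ell .
\]
Hence $\|R\|_F^2\le\|B\|\varrho\le CN\ell^{-2}$ and $\varrho\|B\|_F\le C\sqrt N/\ell$. Since $s-1\ge\ell/2$, this proves \eqref{eq:cancel}.

By \eqref{eq:R1} and $|\Tr(AM)|\le C\ell^{-1/2}\|M\|_F$, the last two terms of \eqref{eq:exact} are $\cM(\sqrt N\ell^{-2})$ on $\cG$. Next, $|\psi-\bar\psi|\le CN\ell^{-2}$. This follows from \eqref{eq:basic} if $s\le2N$, and from \eqref{eq:psi} and \eqref{eq:E} otherwise. Also $\omega=\psi+O(\sqrt N\ell^{-2})$. Thus $(1+\omega)(1-\bar\psi)=1+O(N\ell^{-2})$. Multiplying \eqref{eq:exact} by $N_{i+1}=(1-\bar\psi)N_i$ gives \eqref{eq:step-e}.

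\paragraph{Part III: The four traces}
Rescale $(U,m)$ so that $\bar y_i=1$. Then $y\le2$ and $1/\bar y_{i+1}=1-\bar\psi$. Each of the four processes satisfies
\begin{equation}\label{eq:levels}
\alpha\|\Gamma\|_F\le C\delta,\qquad\|A^2\|_F\le C\delta/\ell,\qquad\pi:=\gamma+\alpha\Tr\Gamma\le C\delta\sqrt N .
\end{equation}
For $\ph$, use $AHA\preceq A$, which gives $\|\Gamma\|\le C/N$ after rescaling, together with \eqref{eq:basic}. For $\pa$ and $\pv$, use \eqref{eq:E}, which includes $\|A^2\|_F\le\delta_\pa\bar\psi$. For $\pb$, use $\|\Gamma\|_F=y\le2$, $\gamma\le\alpha$ and \eqref{eq:basic}.

Put $\tG=(I+B)\Gamma(I+B)$, $\tilde y=m+\Tr\tG$ and $w=m+z^\sT\tG z=\tilde y+\xi_{\tG}$. By \eqref{eq:SM},
\begin{equation}\label{eq:Gamma}
\Gamma'=\tG-kz^\sT\tG-\tG zk^\sT+w\,kk^\sT,\qquad y'=\tilde y-2k^\sT\tG z+\nu w .
\end{equation}
From \eqref{eq:R1}--\eqref{eq:R3} and \eqref{eq:levels},
\begin{align*}
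\tilde y&=y+2\Tr(B\Gamma)+O(\pi\ell^{-2}),\\
k^\sT\tG z&=\Tr(B\Gamma)+O(\pi|e|/\ell+\pi\ell^{-2})+\cM(\delta/\ell),\\
\nu w&=\psi y+O(\pi|e|/\ell+\pi\ell^{-2})+\cM(\delta/\ell).
\end{align*}
The terms $\Tr(B\Gamma)$ cancel in $y'$, and $\pi\ell^{-2}\le C\delta\ell^{-3/2}$. Therefore
\[
y'=(1+\psi)y+O(\pi|e|/\ell)+\cM(\delta/\ell).
\]
Multiply by $1-\bar\psi$ and use $\psi\bar\psi\le C\pi\ell^{-2}$. This gives \eqref{eq:step-y}.

\paragraph{Part IV: The Frobenius norms}
Consider $\pa$ or $\pv$, rescaled as above, so that $F=\|\Gamma\|_F^2\le\delta^2$. Put $Q=k^\sT\tG k$. Expanding \eqref{eq:Gamma} gives
\[
\|\Gamma'\|_F^2=\|\tG\|_F^2-4k^\sT\tG^2z+2\nu\,z^\sT\tG^2z+2wQ+2(k^\sT\tG z)^2-4w\nu\,k^\sT\tG z+w^2\nu^2 .
\]
Since $(k^\sT\tG z)^2\le wQ$, the last four terms sum to at most $6wQ+3w^2\nu^2$. For the first three, \eqref{eq:R1}--\eqref{eq:R3} give
\begin{gather*}
\|\tG\|_F^2=F+4\Tr(B\Gamma^2)+O(\delta^2\ell^{-2}),\qquad k^\sT\tG^2z=\Tr(B\Gamma^2)+\cM(\delta^2/\ell),\\
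\nu\,z^\sT\tG^2z=\psi F+\cM(\delta^2/\ell).
\end{gather*}
Their contribution is thus $(1+2\psi)F+\cM(\delta^2/\ell)$.

We have $0\le Q\le4z^\sT B\tG Bz$, so
\[
\|Q\|_*\le C\Tr(A^2\Gamma)\le C\delta\|A^2\|_F\le C\min(\delta^2/\ell,\ \delta\ell^{-3/2}).
\]
Hence $Q=\E Q+\cM(\delta^2/\ell)$, with $\E Q\le C\Tr(A^2\Gamma)$. Also $Q\le\nu\|\tG\|\le C\delta/\ell$ pointwise. Together with Cauchy--Schwarz, this gives $|\xi_{\tG}|Q=\cM(\delta^2/\ell)$. Therefore
\[
wQ\le C\Tr(A^2\Gamma)+\cM(\delta^2/\ell).
\]

Finally let $\Xi=|\xi_{B^2}|+|\xi_{\tG}|/\ell$. By \eqref{eq:levels}, $\|\Xi\|_*\le C\delta/\ell$. From $\nu\le C/\ell$ and $\nu\le4(\Tr B^2+|\xi_{B^2}|)$ we get
\[
w^2\nu^2\le C\gamma^2\ell^{-2}+C\Xi^2 .
\]
We include in $\cG$ the event $\{\Xi\le\delta\}$, for both processes. Its complement has probability at most $C\mathsf p(\ell)$, and $\Xi^2\mathbf 1_{\Xi\le\delta}=\cM(\delta^2/\ell)$. Adding these estimates and multiplying by $(1-\bar\psi)^2$ proves \eqref{eq:step-F}. \qed

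\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

As in Section~\ref{sec:proof}, we may assume $\lambda>0$ and $d<\infty$. Work in the eigenbasis of $\Sigma$. Let $g$ be the first column of $Z$, and let $X'$, $\Sigma'$ be obtained by deleting the first coordinate. In this section primes refer to this reduced model. Put
\[
G=(X'X'^\sT+n\lambda I)^{-1},\qquad P=GX'\Sigma'X'^\sT G,\qquad\hat G=\frac{\sigma_1G}{1+\sigma_1\Tr G},\qquad\hat P=\frac P{1+\Tr P}.
\]
The Sherman--Morrison formula gives
\begin{equation}\label{eq:column}
\bias=\sigma_1\frac{1+g^\sT Pg}{(1+\sigma_1g^\sT Gg)^2}.
\end{equation}

\paragraph{Part I: The trace of $G$ is carried by $O(1+N)$ eigenvalues}
We claim that there is $k\le C(1+N)$ such that, with probability at least $0.7$, the projection $\Pi$ on the top $k$ eigenvectors of $G$ satisfies
\begin{equation}\label{eq:claim}
2\Tr(\Pi\hat G)-\Tr\hat P\ge\alpha/2 .
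\end{equation}
If $d=1$, take $\Pi=I$; then $N\ge n-1$, $P=0$ and $\Tr\hat G\ge\alpha$. Assume now $d\ge2$.

Let $N_0$ be a large universal constant and $n\ge100N_0$. Let $\lambda'\ge\lambda$ be the smallest regularization at which the reduced model has $N'\ge N_0$, and let $\ls'$ be the corresponding effective regularization. Put $t=\sigma_1/(\sigma_1+\ls')$, so that $t\ge\gamma'=1-N'/n$.

If $\lambda'=\lambda$, then $\ls'\le\ls$, which gives $t\ge\alpha$ and $N'\le N+1$. Moreover $\Tr P$ is the variance of the reduced model at unit noise. Theorem~\ref{thm:main} therefore gives $\Tr\hat P\le1.1\gamma'$ with probability at least $0.9$. If $\lambda'>\lambda$, then $N'=N_0$ and $t\ge0.99$. In both cases, with probability at least $0.9$,
\[
N'\le N+1+N_0,\qquad t\ge0.99\alpha,\qquad\Tr\hat P\le1.1\,t .
\]

Next we bound $\Tr G$ from below. We have $G\succeq G':=(X'X'^\sT+n\lambda'I)^{-1}$. By the Schur complement formula, $G'_{nn}=1/(n\ls'q)$, where $q$ is the denominator of Section~\ref{sec:step} at step $n-1$ for the reduced model. Section~\ref{sec:proof} shows that $\cE_{n-1}\cap\cS_{n-1}$ has probability as close to one as we wish when $N_0$ is large. On that event, $\E[(q-1)^2\mid\cF_{n-1}]\le C/N'$ by \eqref{eq:basic}. So we may assume $\Prb(q>1.005)\le0.005$. By exchangeability and Markov's inequality, with probability at least $0.9$, at least $95\%$ of the diagonal entries of $G'$ are at least $1/(1.005\,n\ls')$. Then
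\[
\Tr G\ge0.9/\ls',\qquad\Tr\hat G\ge0.9\,t .
\]

Let $k=\min(n,\lceil1000N'\rceil)$ and $J=n-k$, and suppose $J>0$. Let $J_0$ be the number of eigenvalues of $\Sigma'$ that are at least $\ls'$. The fixed point equation and \eqref{eq:N} give
\[
n\le J_0+2N',\qquad\sum_{j\le J_0}\frac{\ls'}{\sigma_j'}=\sum_{j\le J_0}\frac{1-t_j'}{t_j'}\le4N' .
\]
In particular $J\le J_0$. Let $X_J$ consist of the first $J$ columns of $X'$. Since $X'X'^\sT\succeq X_JX_J^\sT$, we have $\Tr((I-\Pi)G)\le\Tr(X_J^\sT X_J)^{-1}$. By the formula for the mean of an inverse Wishart matrix, the right side has expectation
\[
\frac1{k-1}\sum_{j\le J}\frac1{\sigma_j'}\le\frac{0.005}{\ls'} .
\]
Thus $\Tr((I-\Pi)G)\le0.05/\ls'$ with probability at least $0.9$. This is trivially true if $J=0$. On the intersection of the three events, $\Tr(\Pi\hat G)\ge0.94\cdot0.9\,t$, and \eqref{eq:claim} follows.

\paragraph{Part II: Anti-concentration}
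Condition on $X'$ satisfying \eqref{eq:claim}, and now write $\xi_M=g^\sT Mg-\Tr M$. By \eqref{eq:column}, there is $b_1>0$, depending on $b_0$ and $X'$, such that
\[
\frac{\bias}{b_0}-1=\frac{\Phi}{b_1(1+\xi_{\hat G})^2},\qquad\Phi:=1+\xi_{\hat P}-b_1(1+\xi_{\hat G})^2 .
\]
Put $b_2=b_1(1+2\|\hat G\|_F^2)$ and $\vartheta=\Tr(\Pi\hat G)$. Since $\Pi$ selects the largest eigenvalues and $\Tr\hat G\le1$, we have $\Tr(\Pi\hat G^2)\ge\vartheta\|\hat G\|_F^2$. For symmetric $L,M$, the Gaussian moments are $\E\,\xi_L\xi_M=2\Tr(LM)$ and $\E\,\xi_L\xi_M^2=8\Tr(LM^2)$. Hence $\E\Phi=1-b_2$ and
\[
-\tfrac12\E[\Phi\,\xi_\Pi]=b_1\big(2\vartheta+4\Tr(\Pi\hat G^2)\big)-\Tr(\Pi\hat P)\ge2\vartheta b_2-\Tr\hat P .
\]
It follows that
\[
\E\big[\Phi\,(\Tr\hat P-\tfrac12\xi_\Pi)\big]\ge b_2(2\vartheta-\Tr\hat P)\ge b_1\alpha/2 .
\]
By Cauchy--Schwarz, $\|\Phi\|_{L^2}\ge b_1\alpha/(2\sqrt{1+k})$.

As $\Phi$ is a polynomial of degree four in $g$, Gaussian hypercontractivity gives $\|\Phi\|_{L^4}\le9\|\Phi\|_{L^2}$. By the Paley--Zygmund inequality, $|\Phi|\ge\|\Phi\|_{L^2}/2$ with probability at least a universal $c_1>0$. Since $\E(1+\xi_{\hat G})^2\le3$, we have $(1+\xi_{\hat G})^2\le6/c_1$ outside an event of probability $c_1/2$. Therefore $|\bias/b_0-1|\ge c\alpha/\sqrt{1+N}$ with probability at least $0.7\,c_1/2$. \qed

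\appendix

\section{Auxiliary lemmas}\label{app:aux}

\subsection{Quadratic forms}

\begin{lemma}\label{lem:quad}
Under Assumption~\ref{ass}, every finite rank $M$ satisfies $\|\xi_M\|_{L^2}\le C\|\xi_M\|_*\le C\|M\|_F$. If $M\succeq0$ and $\|M\|+\|M\|_F^2\le C/\ell$, then $\Prb(\xi_M\le-1/4)\le C\mathsf p(\ell)$.
\end{lemma}

\begin{proof}
We may symmetrize $M$. Cases (a) and (b) are then immediate. In case (c), split $\xi_M$ into its diagonal and off-diagonal parts, and denote the coordinates of $z$ by $\zeta_j$. The diagonal part has variance at most $K\|M\|_F^2$. For independent $V_j\ge0$, the inequality $e^{-v}\le1-v+v^2/2$ gives
\[
\Prb\Big(\sum_j(V_j-\E V_j)\le-t\Big)\le\exp\Big(-\frac{t^2}{2\sum_j\E V_j^2}\Big).
\]
With $V_j=M_{jj}\zeta_j^2$, the diagonal part is below $-1/8$ with probability at most $e^{-c\ell}$. Burkholder's inequality, applied twice to $2\sum_j\zeta_j\sum_{l<j}M_{jl}\zeta_l$, bounds the $L^4$ norm of the off-diagonal part by $C\|M\|_F$. So that part is below $-1/8$ with probability at most $C\ell^{-2}$.
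\end{proof}

\subsection{Proof of Lemma~\ref{lem:mart}}

The conditional means contribute at most $C\sigma\sum_i\ell_i^{-3/2}\le C\sigma/\sqrt N$. It remains to treat the centered variables $\zeta_i^0$.

In cases (b) and (c), the inequalities of Doob and Burkholder bound the $\|\cdot\|_*$ norm of the maximal partial sum by $C\sigma(\sum_i\ell_i^{-2})^{1/2}\le C\sigma/\sqrt N$. Markov's inequality concludes.

In case (a), $\E[e^{v\zeta_i^0}\mid\cF_i]\le\exp(Cv^2\sigma^2/\ell_i^2)$ for $|v|\le cN/\sigma$. Apply the maximal inequality to the exponential supermartingale with $v=\pm r\sqrt N/\sigma$. \qed

\subsection{Proof of Lemma~\ref{lem:gap}}

We first adapt the barrier argument of \cite{BSS,SV}.

\begin{lemma}\label{lem:barrier}
There is $c_0\in(0,1)$ with the following property. Let $L\succ0$ be deterministic, with $\theta+\Tr L^{-1}\le4$. For every integer $J\ge1$, with probability at least $1-e^{-c_0J}$, we have $L+\theta^{-1}\sum_{j\le J}z_jz_j^\sT\succeq c_0J\,I$.
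\end{lemma}

\begin{proof}
For $0<\eta\le1/8$, let $R=(L-\eta I)^{-1}$. Then $L^{-1}\preceq R\preceq2L^{-1}$, and
\[
\Tr\big(L-\eta I+\theta^{-1}zz^\sT\big)^{-1}\le\Tr L^{-1}+\eta\Tr R^2-\frac{z^\sT R^2z}{\theta+z^\sT Rz}.
\]
By Lemma~\ref{lem:quad} and Paley--Zygmund, $z^\sT R^2z\ge\frac12\Tr R^2$ with probability at least a constant $p_1\in(0,1)$. By Markov's inequality, $\theta+z^\sT Rz>16/p_1$ with probability at most $p_1/2$. Take $\eta=p_1/32$. With probability at least $p_1/2$, the right side above is then at most $\Tr L^{-1}$.

In that case, call the step a success and replace $L$ by $L-\eta I+\theta^{-1}zz^\sT$. Otherwise replace $L$ by $L+\theta^{-1}zz^\sT$. Either way the hypothesis is preserved. By Chernoff's bound, $J$ steps contain at least $p_1J/4$ successes, except with probability $e^{-p_1J/16}$. Take $c_0=p_1^2/128$.
\end{proof}

If $\alpha\le1/2$, then $\|B_i\|\le\sigma_1/(n\ls)\le2\alpha/n\le4\alpha/\ell_i$ deterministically. Suppose $\alpha>1/2$, and put
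\[
J=\lfloor c_0N/8\rfloor,\qquad i_0=n-2J,\qquad\mu=c_0J/2 .
\]
If $s_i>J$, then $\|B_i\|\le1/(s_i-1)\le C/\ell_i$ deterministically.

On $\cE_{i_0}$ we have $\theta+\Tr A_{i_0}\le2$ and $\psi_{i_0}\le2/N$. The resolvent identity gives
\[
(H_{i_0}+\mu I)^{-1}-A_{i_0}\preceq(4J^2/\mu)A_{i_0}^2\preceq NA_{i_0}^2 .
\]
So Lemma~\ref{lem:barrier} applies, conditionally on $\cF_{i_0}$, to $L=H_{i_0}+\mu I$. Outside an event of probability $e^{-c_0J}$, it shows that $\cE_{i_0}$ implies $H_{i_0+J}\succeq(c_0J/2)I$. As $H_i$ is increasing in $i$, this gives $\|B_i\|\le C/N\le C/\ell_i$ whenever $s_i\le J$. \qed

\section{Proofs for the examples and applications}\label{app:examples}

\subsection{Proof of Proposition~\ref{prop:sharp}}

\paragraph{The variance rate}
Take $\tau=1$. Then $\var=\Tr(Z^\sT Z)^{-1}$ and $\VAR=d/N$. Let $k=\min(d,N)$, and split $Z=[Z^{(1)},Z^{(2)}]$, where $Z^{(2)}$ has $k$ columns. Let $\Pi$ project on the orthogonal complement of the columns of $Z^{(1)}$; it has rank $N+k$. Put $S=Z^{(2)\sT}\Pi Z^{(2)}$ and $L=Z^{(1)\dagger}Z^{(2)}$. Block inversion gives
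\[
\var=V_1+\Tr\big(S^{-1}(I+L^\sT L)\big),\qquad V_1=\Tr(Z^{(1)\sT}Z^{(1)})^{-1}.
\]
The variable $R=\Tr S\sim\chi^2_{k(N+k)}$ is independent of $(Z^{(1)},L,S/R)$. So $\var=V_1+V_2/R$, with $R$ independent of $(V_1,V_2)$.

Since $\E V_1=(d-k)/(N+k-1)\le0.6\,\VAR$, we have $V_1\le0.9\,\VAR$ with probability at least $1/3$. On this event, and for $\epsilon\le1/20$, the inequality $|\var-\VAR|\le\epsilon\VAR$ confines $\log R$ to an interval of length $C\epsilon$. The density of $\log R$ is at most $C\sqrt{kN}$. Take $\epsilon=c/\sqrt{kN}$, which is of order $1/N+1/\sqrt{Nd}$.

\paragraph{The moment condition}
Let $\epsilon=d^{-p/2}$. With probability $\epsilon$, let $z=\pm v_1$ with a random sign. Otherwise let $z$ be centered Gaussian with covariance $S=(I-\epsilon v_1v_1^\sT)/(1-\epsilon)$. Then $z$ is isotropic.

The first event contributes at most $\epsilon^{1/p}(1+\sqrt d)\|M\|_F\le2\|M\|_F$ to $\|\xi_M\|_{L^p}$. The second contributes at most $C_p\|M\|_F$, because $\|S\|\le2$ and $\|S-I\|_F\le2\epsilon\sqrt d\le2$. If some sample equals $\pm v_1$, then $\beta$ lies in the row space of $X$ and $\bias=0$. This has probability $1-(1-\epsilon)^n\ge n\epsilon/2$. \qed

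\subsection{A variance that fluctuates at rate $n^{-1/2}$}

Let $z$ be Gaussian, $\tau=1$, $\Sigma=\operatorname{diag}(1,n^{-4}I_{n^3})$ and $\lambda=n^{-2}$. The fixed point equation gives $\ls\sim2n^{-2}$. The effective rank parameter of \cite{CM} can be taken to be $n^3$. So $\kappa\to1/2$ and $\chi_n=1+9\log^2n$ in their notation.

Write $Z=[g,Z']$ and define $G$ as in Section~\ref{sec:lower}. Since $\|n^{-3}Z'Z'^\sT-I\|=O_\Prb(1/n)$, we have $G=(n/2)(I+O_\Prb(1/n))$. The first row of $W$ has squared norm
\[
\frac{g^\sT G^2g}{(1+g^\sT Gg)^2}=\frac{1+O_\Prb(1/n)}{\|g\|^2}.
\]
The other rows contribute at most $n^{-8}\|Z'\|_F^2(n\lambda)^{-2}=O_\Prb(n^{-2})$. Thus $\var=\|g\|^{-2}(1+O_\Prb(1/n))$, whose relative fluctuations have order $n^{-1/2}$.

\subsection{Proof of Proposition~\ref{prop:N}}

The first bound follows from $\df_2\le d$. For the second, $dt_d\le\df_1\le n$, so
\[
N\ge n(1-\alpha)\ge n\frac{\sigma_d}{\sigma_1}(1-t_d)\ge n\frac{\sigma_d}{\sigma_1}\Big(1-\frac nd\Big).
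\]

For the third we use \eqref{eq:N} and $n=n\lambda/\ls+\sum_jt_j$. If $\ls\ge\sigma_{n-k}$, then $t_j\le1/2$ for $j>n-k$, and
\[
N\ge\frac12\Big(n-\sum_{j\le n-k}t_j\Big)\ge\frac k2 .
\]
If $\ls\le\sigma_{n+k}$, then $t_j\ge1/2$ for $j\le n+k$, and
\[
N\ge\frac12\sum_{j\le n+k}(1-t_j)\ge\frac k2 .
\]
Otherwise, each of the $2k+1$ indices with $|j-n|\le k$ satisfies $t_j(1-t_j)\ge\sigma_{n+k}/(4\sigma_{n-k})$. \qed

\end{document}
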